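# Phase separation by a single slow car in cellular automata for two-lane traffic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the two-lane Nagel–Schreckenberg model indicate that one slow car can lower the flow of the whole road. We prove that for weak braking noise this effect persists on arbitrarily long roads, for every speed difference and every initial state. In an explicit density window the road separates into a dilute stretch and a dense platoon, both of macroscopic length. Below an explicit positive density the flow remains essentially free. We also derive an upper bound on the flow that holds for every noise strength and every lane-changing incentive.

## I. Introduction

On a single lane at low density, the slowest car gathers the others into a platoon. This is known exactly for exclusion processes [1,2]. Simulations of the Nagel–Schreckenberg (NaSch) model [3] with lane changing [4] suggest that a second lane does not remove the effect [5]. Knospe, Santen, Schadschneider and Schreckenberg [6] found that one slow car controls the flow above a density $\rho_T$. For decreasing noise they observed that $\rho_T$ approaches

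$$\rho_s=\frac1{2(V+1)},$$

where $V$ is the maximum velocity of the fast cars. Their evidence comes from finite rings with maximum velocities 5 and 3.

Analytical work has dealt with other models. The continuum theory of moving bottlenecks [7–9] takes the fundamental diagram and the passing capacity as input. In solvable exclusion processes with a defect particle [10,11], passing is an exchange on one chain. There are rigorous results for another two-lane automaton [12], for multilane exclusion [13] and for car-following models with a fixed perturbation [14].

For the noisy NaSch model with $V>1$ the stationary state is unknown even on one lane. A second lane adds two difficulties. A slow lane changer leaves unused road ahead of itself [15], and whole groups of cars can oscillate between the lanes [4,16]. We know of no earlier proof of the effect found in [6].

Here we give such a proof for weak noise, without altering the model. It covers all velocity pairs and all large system sizes, and it yields explicit bounds on the flow loss and on the densities of two coexisting phases. We count cars along the path of a moving observer, an idea from the variational theory of traffic flow [9]. The new ingredient is a lower bound on this count, derived from the microscopic rules.

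The road has two lanes of $L$ cells with periodic boundary conditions. It carries $N$ *cars* with $v_{max}=V$, at density $\rho=N/2L<1/2$. There may also be one *truck* with $v_{max}=U$, where $1\le U<V$. It stays on the right lane, and its position is $X(t)$. A vehicle at $x$ has velocity $v$, and $g$ empty cells separate it from its *leader*, the next vehicle on its lane.

Step $t$ leads from time $t$ to $t+1$. First, all cars that meet the following criteria change lanes in parallel. This is the symmetric rule of [4] in the form used in [6].

- **Incentive:** the car is *hindered*, meaning $g<\min(v+1,V)$.
- **Safety:** its *window*, the cells $x-V,\dots,x+g+1$ of the other lane, is empty.

Let $\tilde g$ be the gap after these changes. All vehicles are then updated in parallel:

1. The planned velocity is $w=\min(v+1,v_{max},\tilde g)$.
2. With probability $p$ the new velocity is $\max(w-1,0)$. Otherwise it is $w$.
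3. The vehicle advances by its new velocity.

The long-time flow of cars per lane exists almost surely, because the model is a finite Markov chain. We call it $J_0$ without the truck and $J_1$ with it. All bounds on these flows hold almost surely, for every initial state.

Constants $C$ depend only on $V$ and may change from line to line, as may the constant in

$$\varepsilon=Cp^{1/6}.$$

*Weak noise* means $0<p\le p_0(V)$ and $L\ge1/p$, for a suitable $p_0(V)>0$.

Section II bounds $J_0$ from below. Section III treats the road with one truck, Section IV considers variants, and Section V summarizes the results and their limits.

## II. Homogeneous system

To attribute a loss of flow to the truck, we must first show that the road without it stays free beyond $\rho_s$.

**Theorem 1.** *For weak noise,*

$$J_0\ge\min\left(V\rho,\ \tfrac34-\rho\right)-\varepsilon. \tag{1}$$

Free flow thus extends at least to $\frac32\rho_s$. The mechanism is as follows. A persistent braking wave is crossed by one car per step on its own lane. It can persist only if the other lane is blocked, and this takes another half car per step.

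### A. Slow moves

We unroll the ring into a periodic infinite road. Each cell of each lane is *marked* in each step independently with probability $p$. A vehicle brakes in rule 2 if it stands on a mark after the lane changes.

A car that changes lanes while its leader does not is a *head*. Three facts hold at all times $t\ge1$.

- **(F1)** The leader's velocity is at most $g$. Indeed, the follower has not reached the leader's previous cell.
- **(F2)** $\tilde g\ge\min(g,V)$. A lane changer does not lose space, and a car cutting in leaves $V$ empty cells behind it.
- **(F3)** A head has $\tilde g>g$. If unmarked, it moves at least $g+1$ cells.

The *line* $c$ is the set of points with $x+t=c$. A move of speed $k$ from $x$ in step $t$ *starts* on line $x+t$ and *crosses* the lines $x+t,\dots,x+t+k$. These lines form its *track*. A move is *slow* if $k<V$.

Let $n(x,t)$ be the cumulative count of cars. It decreases by one at each car as $x$ grows, and it increases by one when a car moves beyond $x$. For fixed $L$, a road with flow $J$ satisfies

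$$n(x,t)=2Jt-2\rho x+o(t) \tag{2}$$

uniformly in $x$. The number of cars that cross line $x+t$ in step $t$ is $n(x-1,t+1)-n(x,t)$.

We use the scales

$$\ell=\lfloor p^{-5/6}\rfloor,\qquad M=\lceil 50Vp^{-2/3}\rceil,\qquad R=30V^4M,$$

so that $R/\ell\le\varepsilon$. The *box* of a point $(x,t)$ consists of the cells within $2V\ell$ of $x$ during the preceding $3\ell$ steps. The point and its box are *good* if two conditions hold, and *bad* otherwise.

- **(G1)** The box contains at most $M$ marks.
- **(G2)** Every array of the following form in the box contains a mark. For some $y,t'$ and $1\le k<V$, it consists of the cells $y+(k+1)i-ks$ in steps $t'-s$, where $0\le i,s<M$ and the lane alternates with $s$.

The mean number of marks is about $24Vp^{-2/3}$. By the Chernoff bound and a union bound,

$$\Pr(\text{a given point is bad})\le e^{-M/C}+C\ell^2(1-p)^{M^2}\le \exp(-p^{-1/3}/C). \tag{3}$$

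The constructions below take place in the last $2\ell$ steps of a box, at least $\ell$ cells from its sides. They look at most $CR\ll\ell$ beyond this region, and statements about a box refer to this region.

A line is *clean* if no mark of the box lies within $2V^2$ lines of it. A good box has at most $CM$ lines that are not clean.

**Lemma 1.** *Let a move start within $3V$ lines of a clean line $c$. Suppose that its speed is below $U$, or that it is slow and the box contains no truck. Then every earlier step of the box contains a move, no faster, that starts within $2V^2$ lines of $c$. The track of these moves changes fewer than $V$ times.*

*Proof.* An unmarked move of speed $k<v_{max}$ has $k=v+1$ or $k=\tilde g$. In the first case, pass to the vehicle's own previous move, which is slower. In the second case, (F1) and (F2) give $v_{\rm leader}\le g\le k$. Pass to the leader's previous move, which has the same track or is slower.

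Each change of track lowers the speed and shifts the start by at most $V$ lines. The moves therefore start within $3V+V(V-1)\le2V^2$ lines of $c$. They are thus unmarked, and the argument can be repeated. ∎

### B. Ping-pong lane changes

A *group* is a maximal sequence of consecutive cars on one lane that all change lanes in the same step. Only its head is sure to gain space, so we must rule out long groups. Number the members from rear to front. The incentive criterion and (F1) give

$$v_1\ge g_1\ge v_2\ge g_2\ge\cdots. \tag{4}$$

Noise has no effect on a car with zero gap, so we treat stopped cars first. A *block* consists of at least $4V$ adjacent cars of velocity zero that all change lanes.

**Lemma 2.** *Almost surely there is a time $t_*$ after which no block occurs.*

*Proof.* Let a block occupy $[a,b]$ at time $t\ge2$. Its cars have gap zero, so cell $b+1$ holds a vehicle, which has velocity zero by (F1). The other lane is empty on $[a,b+1]$. At time $t-1$ these vehicles had the same positions, and no other vehicle was in $[a,b+1-V]$.

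A window contains the two adjacent positions. Hence, if one of these vehicles changed lanes in step $t-1$, its neighbours started on its lane and changed too. So all of them changed or none did, and they shared a lane at time $t-1$. The car at $a+V$ was then hindered and had an empty window. Therefore all of them changed, and by (F1) the interval $[a+1,b+1]$ was a block at time $t-1$.

The car at $b+1$ did not move in step $t-1$. If it was unmarked, it was not a head by (F3), and the block extended to $b+2$.

Backward in time, the length thus never decreases, and it increases unless one specified cell is marked. That cell is determined by $b$, the lane and the marks already inspected, so the inspected marks are independent trials. The length cannot reach $L$ because $N<L$. A block at time $t$ therefore has probability at most

$$2L\,\Pr\big(\mathrm{Bin}(t-1,1-p)\le L\big).$$

This is summable in $t$, and the Borel–Cantelli lemma applies. ∎

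**Lemma 3.** *In a good box after $t_*$, every lane changer has the head of its group at most $R$ cells ahead.*

*Proof.* Otherwise some group has at least $R/V$ members within $R$ cells. The sequence (4) drops at most $V$ times. Hence at least $20V^2M-1$ consecutive members have $v=g=k$ for one $k<V$. Their windows overlap, so the other lane is empty beside them. Lemma 2 gives $k\ge1$.

Call an interval a *$(k,h)$-convoy* if it is filled with cars of velocity $h$ at spacing $k+1$ on one lane, and the other lane is empty. We have found a $(k,k)$-convoy, and we follow it backward in time.

Consider a convoy on $[a,b]$ at time $t$. At time $t-1$ the interval $[a,b-V]$ contained only convoy cars, at the same spacing. An interior car that changed lanes in step $t-1$ started on the same lane as both neighbours, since otherwise one of them would lie in its window. So all interior cars changed or none did, and they shared a lane at time $t-1$. After removing $3V$ cells from each end, we have two cases.

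(a) Let $h=k$. At time $t-1$ the velocities were at least $k-1$, and at most $k$ by (F1). A car with velocity $k$ was hindered and had an empty window, so it changed lanes. Then all cars changed, so all were hindered and had velocity $k$. The predecessor is thus a $(k,k)$-convoy on the opposite lane, or a $(k,k-1)$-convoy.

(b) Let $h<k$, and suppose no car was marked in step $t-1$. Then all cars accelerated, so the predecessor is a $(k,h-1)$-convoy. For $h=0$ this is impossible.

By (G1), any convoy of $7V^2(M+1)$ cells contains $7V^2$ consecutive cells that are never marked in the box. Repeated use of (b) on these cells shows that such a convoy cannot have type $(k,k-1)$.

Our convoy stays at least this long for $M$ backward steps. It therefore keeps type $(k,k)$ and alternates lanes. In each of these steps its cars move their full gap $k\ge1$, so none of them is marked. This contradicts (G2). ∎

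### C. Flow through a braking wave

In this subsection the box is good, lies after $t_*$ and contains no truck.

A slow move in step $t$ is a *copy* if the car's leader at time $t$ had the same track in step $t-1$. Equivalently, its speed equals both $g$ and the leader's velocity. Each move has at most one copy. A slow move is *fresh* if it is not a copy, and *final* if it has no copy.

From (F1), (F3) and (4) we obtain a fourth fact.

- **(F4)** Let a car with gap $g$ change lanes in step $t$. Then the head of its group is marked, or the head's leader made a final move of speed at most $g$ in step $t-1$.

**Lemma 4.** *During $\ell$ consecutive steps, at most $CR$ fresh or final moves start within $2R$ lines of a given line $c$.*

*Proof.* We charge each fresh move to a mark or to a strictly slower move that is fresh or final. Let car $i$ make a fresh move of speed $k$ in step $t$.

- If the move is marked, charge its mark.
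- Suppose it is unmarked and $g\le k$. The leader's velocity is at most $k$ by (F1), and equality would make the move a copy. The leader's previous move is thus slower and final. Charge it.
- Suppose it is unmarked and $g>k$. Then $\tilde g>k$ by (F2), so the previous move of $i$ had speed $k-1$. If that move was fresh or marked, charge it or its mark.

In the remaining case $g>k$, and the previous move of $i$ was an unmarked copy. At time $t-1$, car $i$ then had gap $k-1$ behind a leader $j$ of velocity $k-1$. At time $t$, car $j$ is between $1$ and $k+1$ cells ahead of $i$. Since $g>k$, the two are on different lanes, so exactly one of them changed lanes in step $t-1$.

It was not $i$, which by (F3) would have moved at least $k$ cells. So $j$ changed lanes, and being hindered it had gap at most $k-1$. Charge the mark or final move given by (F4).

Each object is charged at most three times. It lies in one of the steps $t-2,t-1,t$, and by Lemma 3 it is within $2R$ lines of the fresh move.

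Let $F_k(\sigma)$ count the fresh or final moves of speed at most $k$ that start within $\sigma$ lines of $c$ during the $\ell$ steps. Each final move ends its own chain of copies, and this chain begins with a fresh move or is present in the first step. The first two steps contribute at most $C\sigma$ moves. Hence

$$F_k(\sigma)\le C\big[F_{k-1}(\sigma+2R)+M+\sigma\big],\qquad F_{-1}=0.$$

Iterating $V$ times gives $F_{V-1}(2R)\le CR$. ∎

**Lemma 5.** *If a slow move starts on a clean line $c$ in step $s$, then at least $\frac32\ell-CR$ cars cross $c$ during the $\ell$ steps ending with $s$.*

*Proof.* Call a step *quiet* if, within $2R$ lines of $c$, it has no mark and no fresh move, and the preceding step has no final move. By (G1) and Lemma 4, at most $CR$ steps are not quiet.

Consider a run of $m$ consecutive quiet steps. By (F4) and Lemma 3, no car within $R/2$ lines of $c$ changes lanes. Near $c$, each lane therefore has the same slow tracks in every step of the run.

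By Lemma 1, one of these tracks starts within $2V^2$ lines of $c$. If a track whose speed is lower by one ends immediately behind it, pass to that track, and repeat. We arrive at a track $\{z,\dots,z+k\}$ with $|z-c|\le3V^2$ that has no such neighbour.

In each step one car makes this move, so its lane supplies $m$ crossings of line $z$. The car has gap $k$, because the move is a copy. Its velocity is at least $k-1$, and the value $k-1$ is excluded by the choice of track. So the car is hindered. It does not change lanes, so at every time the other lane has a car on one of the lines $z-V,\dots,z+V$.

If a slow track of the other lane starts on one of these lines, it is repeated and supplies $m$ further crossings. If not, each car there advances $V+1$ lines per step and is present at no more than two times. At least $m/2$ different cars then visit these lines.

Since nobody changes lanes nearby, the crossing numbers of all these lines and of $c$ differ by at most $C$ on each lane. The run thus gives at least $\frac32m-C$ crossings of $c$. Summing over the at most $CR$ runs proves the lemma. ∎

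### D. Observer paths

We build a path backward in time from segments. A segment from $(x,t)$ consists of $a$ steps at velocity $V$, followed by $b$ steps along a line.

Let the box of $(x,t)$ be good, after $t_*$ and free of the truck. Between $(y,s)$ and $(y+V,s+1)$, the count $n$ drops by the number of cars that the observer overtakes. These cars make slow moves starting on the lines $y+s+1,\dots,y+s+V$. Different steps involve disjoint sets of lines, so all moves on unclean lines cost at most $CM$ together.

If the observer meets no such move on a clean line during $\ell$ backward steps, take $a=\ell$ and $b=0$. Otherwise stop just before the first such backward step, and follow the current line for $b=\ell$ steps. This line is within $V$ of the clean one, so Lemma 5 applies. In both cases

$$n(x,t)-n(x-Va+b,\ t-a-b)\ge\tfrac32b-CR. \tag{5}$$

From a bad point take $a=\ell$ and $b=0$. The left side of (5) is then at least $-2V\ell$.

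The path depends on the noise, so we need a bound on bad points that holds for all paths. A standard Peierls argument provides it.

**Lemma 6.** *Fix a starting point. Consider all sequences of $m$ points in which each point lies in the box of the previous one and is between $\ell$ and $2\ell$ steps earlier. With probability at least $1-2^{-m}$, none of them has more than $p^{1/6}m$ bad points.*

*Proof.* Cut space-time into $\ell\times\ell$ squares. By (3), a square contains a bad point with probability $q\le\exp(-p^{-1/3}/C)$. There are at most $C^m$ sequences of squares, and the row index strictly decreases along each of them. Squares that are pairwise at least five rows apart depend on disjoint sets of marks. For small $p$ the failure probability is therefore at most $(2C)^m q^{\,p^{1/6}m/5}\le2^{-m}$. ∎

Let the path spend a total time $A$ at velocity $V$ and a total time $B$ on lines. On the event of Lemma 6, summing (5) gives

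$$n(\text{start})-n(\text{end})\ge\tfrac32B-\varepsilon(A+B). \tag{6}$$

*Proof of Theorem 1.* Start at $(0,T)$ and stop when the time falls below $t_*+4\ell$. By the Borel–Cantelli lemma, (6) holds for all large $T$. The path ends at position $B-VA$, and $A+B=T-O(1)$. With (2) we obtain

$$2J_0T\ge2\rho VA+\left(\tfrac32-2\rho\right)B-\varepsilon T-o(T),$$

which implies (1). ∎

## III. One slow car

### A. Passing rate

**Theorem 2.** *For every $0\le p<1$, every $L$ and every $\rho\ge\rho_s$,*

$$J_1\le(V-p)\rho_s+(U-p)(\rho-\rho_s). \tag{7}$$

The flow is at most what it would be if $L/(V+1)$ cars drove freely and all others were trucks.

*Proof.* Let $y=x-X(t)$ be the position of a car relative to the truck, and put

$$\varphi(y)=\frac{\min(\max(y,0),V+1)}{V+1}.$$

Between any two times, the increase of $\varphi$ summed over all cars differs from the increase of $n(X(t),t)$ by at most $2V$.

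Consider first the moves on the right lane. A car behind the truck has $\varphi=0$ as long as it stays on that lane. A car that enters the lane ahead of the truck already has $\varphi=1$, by the safety criterion. Only the cars initially at $1\le y\le V$ can make a net gain, so the right lane contributes at most $V$ in total.

Now consider the left lane in a step in which the truck advances $u$ cells. The intervals $[y,y+w]$ of different cars are disjoint. For a car with $w>u$, call $y,\dots,y+w-u-1$ its *gain cells*. If it is unmarked, $(V+1)\varphi$ increases by the number of its gain cells in $Z=\{0,\dots,V\}$. A mark removes the last gain cell. Cars with $w\le u$ gain nothing.

A car has at most $V-u$ gain cells, and the next $u+1$ cells are gain cells of no car. So whether $Z$ meets the gain cells of one car or of several, it contains at most $V-u$ of them. Hence the function

$$H(x,t)=n(x,t)+\frac{x-Vt}{V+1}$$

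satisfies, for every realization of the noise,

$$H(X(t),t)\le H(X(s),s)+3V\qquad(s\le t). \tag{8}$$

If $Z$ contains exactly $V-u$ gain cells, it contains the last gain cell of some car. That car is marked with probability $p$, independently of the truck. If $Z$ contains fewer, their number is at most $V-u-1$. In both cases the conditional mean gain is at most $(V-u-p)/(V+1)$.

Let $\bar u$ be the mean velocity of the truck. The law of large numbers for bounded martingale differences gives $\bar u\le U-p$. Together with (2) it also gives

$$2(J_1-\rho\bar u)\le\frac{V-p-\bar u}{V+1}.$$

Thus $J_1\le(V-p)\rho_s+\bar u(\rho-\rho_s)$, and (7) follows. ∎

Define

$$\rho_+=\rho_s+\frac1{4(U+1)}.$$

Subtracting (7) from (1) gives the loss caused by the truck.

**Corollary.** *For weak noise and $\rho_s<\rho<\rho_+$,*

$$J_0-J_1\ge\min\big\{(V-U)(\rho-\rho_s),\ (U+1)(\rho_+-\rho)\big\}-\varepsilon. \tag{9}$$

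The right side does not depend on $L$. For small $p$ it is positive, even if $U=V-1$.

### B. Platoon formation

Let $N(d)$ be the number of cars on both lanes in $(X(t),X(t)+d]$.

**Theorem 3.** *Let the noise be weak, let $L$ be large given $p$, and let $t$ be large given $L$. With probability at least $1-2/L$ there is a $d\in[0,L]$ such that*

$$N(d)\le2\rho_s\,d+\varepsilon L, \tag{10}$$

$$N-N(d)\ge2\rho_+(L-d)-\varepsilon L. \tag{11}$$

By (10), the stretch behind the truck holds at least $2(\rho-\rho_s)L-\varepsilon L$ cars. By (11), the stretch ahead of it has length $d\ge(1-\rho/\rho_+-\varepsilon)L$. For $\rho_s<\rho<\rho_+$ and small fixed $p$, both stretches are therefore macroscopic. Their mean densities differ by at least $1/[4(U+1)]$, up to an error that vanishes with $p$.

*Proof.* For each $d$, start the path of Sec. II D at $(X(t)+d,t)$. Stop it as soon as the current box contains the truck at $X$ or its periodic image at $X+L$.

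We apply Lemma 6 to all starting points and all $m\ge3\log_2L$. This fails with probability at most $1/L$. Shorter paths contribute errors of order $\ell\log L=o(L)$. For large $t$, the last $L^2$ steps lie after $t_*$ with probability at least $1-1/L$. On these events, with $\tau=A+B$, inequality (6) reads

$$H(\text{start})-H(\text{end})\ge\tfrac12B-\varepsilon\tau-o(L). \tag{12}$$

We first bound the duration. The path stays between $X$ and $X+L$, and $H$ changes by at most 2 per cell. By (8), the left side of (12) is thus at most $5L$ after every segment. Confinement also gives $VA-B\le L+U\tau$, and hence $\tau\le L+(V+1)B$. For small $\varepsilon$ these bounds force $\tau\le CL$. So the path does stop, within $C\ell$ cells of $X$ or of $X+L$.

If it stops near $X$, then (12) and (8) give

$$H(X(t)+d,t)\ge H(X(t),t)-\varepsilon L,$$

which is (10). If it stops near $X+L$, they give

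$$N-N(d)\ge\frac{L-d}{V+1}+\frac B2-\varepsilon L.$$

Backward in time, the path approaches $X+L$ only while it follows a line, and then by at most $U+1$ cells per step. Hence $(U+1)B\ge L-d-o(L)$, and (11) follows.

Every $d$ therefore satisfies (10) or (11). Moreover, $d=0$ satisfies (10) and $d=L$ satisfies (11). So there are two equal or adjacent values of $d$, one satisfying each inequality. Since $N(d+1)-N(d)\le2$, either value satisfies both after enlarging $\varepsilon$. ∎

### C. Low densities

On one lane the truck sets the speed of all cars at arbitrarily low density. On two lanes it does not. Put

$$\delta(v)=\tfrac12(V-v)(V-v-1),\qquad W=3V-U+1+3\delta(U),\qquad \rho_0=\frac1{2W}.$$

**Theorem 4.** *For weak noise and $\rho\le\rho_0$, we have $J_1\ge(V-\varepsilon)\rho$.*

*Proof.* Assign to each car the value $e=x-Vt-\delta(v)$. It is unchanged by a *free* move, that is, one of speed $\min(v+1,V)$.

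Rank the cars from front to back consistently with $n$, breaking ties by lane. Let $Y_r(t)$ and $E_r(t)$ be the position and value of the car of rank $r$. We construct a backward path of pairs $(r,t)$ along which the rank never increases. The *loss* of a piece of the path is its earlier value of $E$ minus its later value.

*One step.* Let the path be at $(r,t+1)$ in a good box, and let $i$ be the car of that rank. There is a car $j$ of rank $r'\le r$ at time $t$ that at time $t+1$ is neither ahead of $i$ nor faster than $i$. If $i$ had rank at most $r$, take $j=i$. Otherwise take a car whose rank passed from at most $r$ to more than $r$. Since $\delta$ is non-increasing, $E_r(t+1)\ge e_j(t+1)$.

Call step $t$ *exceptional* if it has a mark in the box, or if the truck is in the box on an unclean line. The truck moves to a higher line in every step, so at most $CM$ steps are exceptional. In such a step go to $(r',t)$, with loss at most $C$.

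In all other steps use the first case that applies. In cases 2–5, car $j$ moves exactly $\tilde g$ cells and is hindered, by (F2).

1. Car $j$ moves freely. Go to $(r',t)$ without loss.
2. Its leader at time $t$ is a car. By (F1) and (F2), $j$ ends at most one cell behind the leader's old position, with at least the leader's old velocity. Go to the leader. The rank drops, and the loss is at most $V+1$.
3. Its leader is the truck, and some vehicle within $2V$ cells of the truck has velocity below $U$. Follow the moves given by Lemma 1 for $\ell$ steps. At least $\ell-C$ cars cross their tracks, so the rank drops by at least $\ell-C$. The loss is at most $(V+1)\ell+C$.
4. Its leader is the truck, and a car of rank below $r'$ stands at time $t$ at or behind $x_j(t+1)+1$. Go to that car. Since case 3 does not apply, $j$ moves at least $g\ge U$ cells. The rank drops, and the loss is at most $V+1+\delta(U)$. This case covers a lane change by $j$.
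5. Otherwise $j$ stays on the right lane and moves at least $U$ cells, to $X(t)-1$. All cars of rank below $r'$ are beyond $X(t)$. Go to $(r',t)$, with loss at most $V-U+\delta(U)$.

*Runs of constant rank.* Consider a run of non-exceptional steps in which the rank stays equal to $r$. Only cases 1 and 5 occur. We claim that its total loss is at most

$$K=2V-U+2\delta(U).$$

Let $t_0\le t_1$ be the earliest and latest steps of type 5. At time $t_0+1$ we have $X-Y_r\le U+1$, and from then on the car of rank $r$ has velocity at least $U$. A step of type 5 cannot increase $X-Y_r$, and a step of type 1 decreases it. At time $t_1$, however, $X-Y_r\ge U+1$. Hence all steps in between have type 5, and

$$Y_r(t+1)=X(t)-1\qquad(t_0\le t<t_1). \tag{13}$$

In a step of type 5 the window of $j$ is occupied. Let $f$ be the frontmost car in it. It lies in $[Y_r-V,Y_r]$ and has velocity at least $U$. It cannot change lanes, because $j$ is in its window. By the safety criterion, nobody can cut in between $f$ and $X(t)$.

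For $t<t_1$, car $f$ does not reach $X(t)$, since that would contradict (13). So it is not limited by its gap. It moves freely and is again the frontmost car of the window in the next step. Its value $e$ is thus constant from $t_0$ to $t_1$, and

$$Y_r(t_1)\ge x_f(t_1)\ge Y_r(t_0)-V-\delta(U)+V(t_1-t_0).$$

It follows that

$$E_r(t_1+1)\ge Y_r(t_1)+U-V(t_1+1)-\delta(U)\ge E_r(t_0)-K,$$

which proves the claim.

*The whole path.* End a segment after $\ell$ steps, or on completing case 3. The number of runs in it exceeds the number of rank drops and exceptional steps by at most one. Since $W=V+1+\delta(U)+K$, the loss of the segment is at most $W$ times its total drop in rank, plus $CM$.

The position moves between $-V$ and $1$ cells per backward step, up to a bounded error in case 3. The segment therefore stays in its box. From a bad point, keep the rank for $\ell$ steps, with loss at most $C\ell$.

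By Lemma 6, for all large $T$ the path from $(0,T)$ reaches a pair $(-m,s)$ with $m\ge0$, $s\le4\ell$ and

$$E_0(T)\ge E_{-m}(s)-Wm-\varepsilon T.$$

Periodicity gives $E_{-m}(s)=m/(2\rho)+O(1)\ge Wm-O(1)$. Hence $Y_0(T)\ge(V-\varepsilon)T-O(1)$. By (2), $Y_0(T)/T$ tends to $J_1/\rho$. ∎

## IV. Modified models

### A. Deterministic limit

Let $p=0$. Fill the left lane with cars of velocity $V$ at a spacing $D$ that divides $L$, where $V+1\le D\le V+U+2$. Put the other cars behind the truck with gap and velocity $U$, assuming that they fit.

The left-lane cars are not hindered. The windows of the right-lane cars have $V+U+2$ cells and are never empty. The state therefore persists, with

$$J_1=U\rho+\frac{V-U}{2D}.$$

For $D=V+1$ this attains the bound (7). It is also the flow given by moving-bottleneck theory [8] when the passing lane runs at capacity. For $D=V+U+2$, a macroscopic platoon survives down to $\rho=1/[2(V+U+2)]$. Without noise, the threshold thus depends on the initial state.

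Noise is essential for Theorem 1. Remove the truck and put all cars on one lane with gap and velocity $V-1$. For $p=0$ they change lanes together forever. Then $\rho=1/(2V)$ and $J_0=(V-1)\rho$, whereas (1) would require $J_0\ge V\rho$.

### B. Other lane-changing rules

The proof of Theorem 2 uses one property of the lane changes: a car entering the truck's lane ahead of it leaves $V$ empty cells. The bound (7) therefore also holds for the asymmetric rule of [6], for random lane changes and for any other incentive criterion. It remains true if some of the $N$ cars are slow as well.

On a road with $\nu$ lanes, each of the $\nu-1$ passing lanes obeys the same estimate. Then (7) holds with $\rho_s$ replaced by $(\nu-1)/[\nu(V+1)]$.

## V. Summary and Discussion

For weak noise, one slow car changes the macroscopic state of the two-lane NaSch model on an arbitrarily long road, for every $1\le U<V$. For the velocities $V=5$ and $U=3$ of [6], the following statements hold up to errors of order $p^{1/6}$.

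| Density | Result |
|---|---|
| $\rho\le1/8$ | Without the truck, the flow is $5\rho$. |
| $\rho\le1/32$ | With the truck, the flow is still $5\rho$. |
| $1/12<\rho<7/48$ | The truck lowers the flow. It splits the road into stretches of mean density at most $1/12$ and at least $7/48$. |
| $\rho=1/8$ | The truck lowers the flow from $5/8$ to at most $13/24$, a loss of at least 13%. |

Define $\rho_T$ as the end of the free-flow branch when first $L\to\infty$ and then $p\to0$. Theorems 2 and 4 give $\rho_0\le\rho_T\le\rho_s$. We have not proved the equality $\rho_T=\rho_s$ suggested by the simulations. That would require showing that weak noise drives the passing lane to capacity.

Two further limits should be stated. Our estimates require a very small $p_0(V)$, so only Theorem 2 applies at the noise levels simulated in [6]. Also, the anticipation models of [6] are not covered. There a car may enter cells that its leader vacates in the same step, and it may cut in closer to the truck. These are the two restrictions on which (7) rests, so a model can exceed that bound only by relaxing at least one of them.
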